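# Optimal Planting for Random Satisfiability Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of generating a random $k$-SAT formula together with a good assignment, so that no test can tell the formula from a uniform one. For every $k\ge2$, every clause density and every $\varepsilon>0$, we give a polynomial-time generator whose formula is at vanishing total variation distance from uniform, and whose assignment is within $\varepsilon n$ clauses of the limiting optimum. Consequently, one-way functions exist as soon as near-optimal assignments of uniform formulas are hard to find at some density. For assignments that satisfy every clause and all $k\ge3$, we show that efficient planting with an arbitrarily small detection exponent is possible exactly up to the satisfiability threshold.

## Introduction

This paper is about hiding an assignment in a random $k$-SAT formula without leaving a trace. We view this as the reverse of a testing problem. The null hypothesis is the uniform distribution, and we must design an alternative, efficiently sampled along with the assignment, against which every test fails.

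The obvious design draws an assignment, then clauses that it satisfies. Berthet [Ber15] proved that this is detected, even in polynomial time, once the number of clauses is of order $\sqrt n$. He also noted that the hardest alternative is the uniform distribution on satisfiable formulas. That distribution is undetectable up to the satisfiability threshold, but comes with no way to produce a solution. He suggested generators such as those of [BHL+02, AJM04, KMZ12] as candidates for the linear regime. Our question is how far an efficient generator can go.

Quiet planting was developed in [ACO08, KZ09]. For many symmetric problems, the natural planted distribution is contiguous to the uniform one up to the condensation threshold, and is detectable beyond it [CKM20]; see [MSS25] for general planted factor graphs. For $k$-SAT, the weighted second moment computations of [AP04, DSS22] implicitly define planted distributions, and the latter reaches the satisfiability threshold when $k$ is large. At higher densities, planting is usually only required to fool a restricted class of algorithms [FPV18]. Recent constructions with several solutions appear in [ABG+26].

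The existence of good assignments is now well understood. The satisfiability threshold exists for every $k\ge3$ [Car26, OAI26a], and the optimal number of violated clauses is given by the Mézard–Parisi formula [MP01, OAI26b, Pan26a, Pan26b]. These results do not provide generators.

We show that condensation is not a barrier to quiet planting. For every $k$ and every density, on either side of the satisfiability threshold, a near-optimal assignment can be planted in polynomial time so that no test has a non-vanishing advantage (Theorem 3.1). This bases one-way functions on the hardness of optimizing *uniform* formulas (Theorem 3.3). For exact solutions we reach the satisfiability threshold, under a weaker notion of quietness (Theorem 2.3).

The construction gives each variable its own clock. The variables of a clause exchange symbols in an order set by random clock offsets, and what a variable hears is always fresh randomness. The offsets are inconsistent around cycles, so the exchange cannot be run on a given formula. It can however be planted, and the chain rule for entropy then bounds every moment of the likelihood ratio. A near-optimal exchange comes from a fixed point of the cavity equations.

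Several ingredients are borrowed. The offsets are inspired by spatial coupling [KRU11, AHMU16], although our formulas have no spatial structure. The Parisi hierarchy was turned into algorithms in [Sub21, Mon19], and into a second moment argument for spherical models in [HS23]. The exponents of our moments are the star and edge entropies of [Bow10, BS18]. The only result of spin glass theory used in the construction is the interpolation bound of [FL03, PT04].

Section 1 describes the problem. The planted distribution is built in Section 2 and made undetectable in Section 3. Section 4 discusses other constraints and what remains open. Two lemmas are proved in Appendix A.

### Notations for $k$-SAT formulas

We fix $k\ge2$ and $\Delta>0$, and set $m=\lfloor\Delta n\rfloor$. Under $\mathbf P_{\rm unif}$, a formula $\phi$ is a list of $m$ independent uniform clauses, each an ordered list of $k$ literals on distinct variables among $n$. We write $V(\phi,x)$ for the number of clauses violated by $x\in\{0,1\}^n$. The limit
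$$e_k(\Delta)=\lim_{n\to\infty}\tfrac1n\mathbf E_{\rm unif}\min_xV(\phi,x)$$
exists [BGT13]. By the bounded differences inequality, deviations of $\min_xV$ of order $n$ are exponentially unlikely. For $k\ge3$, $e_k(\Delta)=0$ if and only if $\Delta\le\Delta_k$, the satisfiability threshold [Pan26b, Theorem 1.1].

Entropy, mutual information and relative entropy are denoted $H$, $I$ and $\mathrm{KL}$. Constants may depend on all parameters except $n$, and statements hold for $n$ large enough.

## 1. Problem description

A *generator* is a randomized algorithm that receives $n$ and $m$, runs in expected time polynomial in $n$, and outputs a pair $(\phi,x)$. We denote by $\mathbf P_{\rm planted}$ the law of $\phi$, and by $L=d\mathbf P_{\rm planted}/d\mathbf P_{\rm unif}$ the likelihood ratio. An observer with unlimited computing power sees only $\phi$ and tests
$$H_0:\phi\sim\mathbf P_{\rm unif}\qquad\text{against}\qquad H_1:\phi\sim\mathbf P_{\rm planted}.$$
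Every test $\Psi$ satisfies
$$\mathbf P_{\rm unif}(\Psi=1)\vee\mathbf P_{\rm planted}(\Psi=0)\ge\tfrac12\big(1-d_{TV}(\mathbf P_{\rm unif},\mathbf P_{\rm planted})\big)$$
and, by the Cauchy–Schwarz inequality,
$$\mathbf P_{\rm planted}(\Psi=1)^2\le\mathbf E_{\rm unif}[L^2]\;\mathbf P_{\rm unif}(\Psi=1).\tag{1}$$

A generator that guarantees $V(\phi,x)\le(e_k(\Delta)-\varepsilon)n$ is detected, with exponentially small error, by computing $\min_xV$. We therefore call a generator *$\varepsilon$-optimal* if its output always satisfies
$$V(\phi,x)\le(e_k(\Delta)+\varepsilon)n .$$

## 2. Optimal planting

### 2.1. A likelihood ratio with polynomial moments

**Theorem 2.1.** *For all $k\ge2$ and $\Delta,\varepsilon>0$, there is an $\varepsilon$-optimal generator such that, for every integer $r\ge1$,*
$$\mathbf E_{\rm unif}[L^r]\le n^{C_r}.$$
*The law $\mathbf P_{\rm planted}$ is invariant under permutations of the variables and of the clauses.*

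The generator is specified by a finite object that does not depend on $n$. Fix positive integers $W,T,q$.

- A *header* $h$ consists of the $k$ signs of a clause and $k$ *offsets* $s_j=a_j+j/k$, with $a_j\in\{1,\dots,W\}$. The set of headers is $\mathcal H$.
- A *record* is a header with a word $(w_{i,t})_{i\le k,\,t\le T}$ over $\{1,\dots,q\}$. We think of $w_{i,t}$ as written by the variable in position $i$ at time $t+s_i$. These times are distinct.
- A *port* is a position $j\le k$ together with a record. In this port, $w_{i,t}$ has *local time* $t+s_i-s_j$. It is *outgoing* if $i=j$, and *incoming* otherwise.

The symbols of a $d$-tuple of ports are ordered by local time, with ties broken by the index of the port. A law on $d$-tuples is *causal* if the positions and headers are independent and uniform, and each incoming symbol is uniform conditionally on all positions, headers and earlier symbols of the tuple.

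A *scheme* consists of a finitely supported probability vector $(\theta_d)_{d\ge1}$, causal laws $\pi_d$ on $d$-tuples for $d$ in its support, and a map $\xi$ giving each port an *announced value* in $\{0,1\}$. All these probabilities are rational. The *random port* of the scheme is obtained by drawing $d$ from $\theta$, a tuple from $\pi_d$, and one of its $d$ ports uniformly. The scheme is *balanced* if the random port is uniform.

Two numbers measure its quality. First, $\mathrm{viol}$ is the probability that the $k$ values announced by the ports of a uniform record violate the clause with that record's signs. Second, $\mathrm{dis}$ is the probability that the random port disagrees with the majority of the values announced in its tuple, with ties broken in favor of $0$.

**Lemma 2.2.** *For every $\eta\in(0,1)$ there is a balanced scheme with*
$$\Delta\cdot\mathrm{viol}\le e_k(\Delta)+\eta,\qquad\mathrm{dis}\le\eta,\qquad(1-\eta)\theta_d<\mathbf P\big(1+\mathrm{Poi}(k\Delta)=d\big)\ \text{ for all }d\ge1 .$$

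This lemma is proved in Sections A.1–A.5.

**Proof of Theorem 2.1.** Take a small rational $\eta$ and the scheme of Lemma 2.2. Choose $M=m+O(1)$, with $M\ge m$, so that all the counts below are integers.

*The generator.* Assign $kM$ numbered half-edges independently and uniformly to the $n$ variables. With probability $1-o(1)$, for each $d\ge1$, at least
$$n_d=(1-\eta)\theta_d\,kM/d$$
variables receive exactly $d$ half-edges. We restart otherwise. Choose $n_d$ of these variables at random and call them *nodes of kind $d$*. Each of the $n_0=\eta kM$ remaining half-edges is by itself a node of kind $0$. Let $\pi_0$ be the uniform law of one port, which is causal.

A *labelling* gives a port to every half-edge, so that the tuples at the nodes of kind $d$ have empirical law exactly $\pi_d$, for each $d$. By balance, all ports then occur equally often.

A *configuration* $G$ consists of a header for each of $M$ clauses, and a bijection between the half-edges and the $kM$ positions in these clauses. It is *compatible* with a labelling if each clause has a record, extending its header, such that the half-edge in position $j$ carries the port formed by $j$ and this record.

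Draw a uniform labelling, then a uniform compatible configuration. The second draw amounts to spreading the records evenly over the clauses in random order, and matching half-edges at random to positions with the same port. All labellings have equally many compatible configurations. Hence $G$ has density $Z(G)/\mathbf EZ$ with respect to the uniform configuration, where $Z(G)$ counts the labellings compatible with $G$.

Let $x$ take the majority announced value at each node of kind $d\ge1$, and the value $0$ elsewhere. A clause violated by $x$ is violated by its announced values, or contains a half-edge of kind $0$, or contains one that disagrees with its majority. The number of such clauses is at most
$$M(\mathrm{viol}+k\eta+k\,\mathrm{dis})\le(e_k(\Delta)+O(\eta))n .$$

*Moments of $Z$.* Below, $n^{O(1)}$ denotes a factor between $n^{-C}$ and $n^C$.

If $r$ labellings are compatible with the same configuration, they agree on all positions and headers. We regard them as one labelling whose symbols are $r$-tuples. Its *type* is the family of empirical laws $\rho_d$ of the tuples at nodes of kind $d$. There are polynomially many types, and each is realized in $n^{O(1)}\exp\sum_dn_dH(\rho_d)$ ways.

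Compatibility requires that the records seen in the $k$ positions have a common empirical law $\sigma$. In that case, by Stirling's formula, a uniform configuration is compatible with probability
$$\frac{M!\,\prod_z\big((M\sigma(z))!\big)^{k-1}}{|\mathcal H|^M\,(kM)!}=n^{O(1)}\exp\Big(-M\big[(k-1)H(\sigma)+k\log k+\log|\mathcal H|\big]\Big).$$

Expand each $H(\rho_d)$ by the chain rule, starting with the positions and headers and continuing in order of local time. This gives
$$\sum_dn_dH(\rho_d)=kM\log(k|\mathcal H|)+S_{\rm in}+S_{\rm out},$$
where $S_{\rm in}$ and $S_{\rm out}$ collect the conditional entropies of the incoming and outgoing symbols. The header is uniform under $\sigma$, so the type contributes to $\mathbf EZ^r$ the amount
$$n^{O(1)}\exp\big(S_{\rm out}+S_{\rm in}-(k-1)M\,H_\sigma(\text{word}\mid\text{header})\big).\tag{2}$$

The conditional entropy of an incoming symbol can only increase if we condition just on the position, header and earlier symbols of its own port, and forget the kind of its node and the index of the port. Each symbol of a record is incoming for exactly $k-1$ positions. The chain rule for $\sigma$ therefore gives
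$$S_{\rm in}\le(k-1)M\,H_\sigma(\text{word}\mid\text{header}).\tag{3}$$

For $r=1$ there is a single type, and (3) is an equality, since every symbol contributes $\log q$ by causality and balance. Thus $\mathbf EZ=n^{O(1)}e^{S}$, where $S$ is the value of $S_{\rm out}$ for this type.

For general $r$, the conditional entropy of an $r$-tuple of outgoing symbols is at most the sum of the conditional entropies of its components, each given the past of its own labelling. So $S_{\rm out}\le rS$, and (2) and (3) give
$$\mathbf EZ^r\le n^{O(1)}(\mathbf EZ)^r .$$

*Passing to formulas.* Forget the offsets, drop the last $M-m$ clauses, and replace each clause with a repeated variable by a fresh uniform clause. This maps the unconditioned allocation of half-edges and the uniform configuration to $\mathbf P_{\rm unif}$. By Jensen's inequality, it does not increase the moments of the likelihood ratio.

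Under the uniform law, the probability that more than $\eta n$ clauses are replaced is exponentially small. By Cauchy–Schwarz the same holds under the planted law, and we restart in that case. Restarting multiplies densities by at most $1+o(1)$. The construction is symmetric, and it is $\varepsilon$-optimal for $\eta$ small enough. ∎

### 2.2. Satisfying assignments up to the threshold

We now require that $x$ satisfy every clause. For the standard planted distribution, $\mathbf E_{\rm unif}[L^2]$ is exponentially large at every positive density; compare [Ber15, Lemma 2.3]. Other generators make the exponent as small as we wish, throughout the satisfiable phase.

**Theorem 2.3.** *Let $k\ge3$.*

1. *If $\Delta\le\Delta_k$, then for every $\varepsilon>0$ there is a generator for which $x$ always satisfies $\phi$ and $\mathbf E_{\rm unif}[L^2]\le e^{\varepsilon n}$.*
2. *If $\Delta>\Delta_k$, there is $c>0$ such that every distribution on satisfiable formulas has $\mathbf E_{\rm unif}[L^2]\ge e^{cn}$.*

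**Proof.** A fresh clause is violated by a given assignment with probability $2^{-k}$. In the first case, therefore, $e_k(\Delta+\delta)\le2^{-k}\delta$.

Run a $\delta/2$-optimal generator from Theorem 2.1 with $m'=\lfloor(\Delta+\delta)n\rfloor$ clauses, and call its likelihood ratio $L'$. At most $m'-m$ clauses are violated. Delete $m'-m$ clauses, including all the violated ones.

The density $L$ of the result is at most the sum, over subsets of $m$ indices, of the density of the corresponding sub-formula. Each of these densities has $L^2$ norm at most $\|L'\|_2$. Hence, for $\delta$ small enough,
$$\mathbf E_{\rm unif}[L^2]\le\binom{m'}{m}^2n^{C_2}\le e^{\varepsilon n}.$$

In the second case $e_k(\Delta)>0$, so a uniform formula is satisfiable with probability at most $e^{-cn}$. Apply (1) to the satisfiability test. ∎

By (1), any test with power $1/2$ against the first generator has type I error at least $e^{-\varepsilon n}/4$.

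## 3. Undetectable planting in polynomial time

### 3.1. Rejection sampling

Theorem 2.1 still allows a test to gain some advantage, for instance by counting short cycles. We remove this advantage by adding a little noise and then correcting the law by rejection.

**Theorem 3.1.** *For all $k\ge2$ and $\Delta,\varepsilon,b>0$, there is an $\varepsilon$-optimal generator such that*
$$d_{TV}(\mathbf P_{\rm unif},\mathbf P_{\rm planted})\le n^{-b}.$$
*In particular, every test has probability of error at least $\frac12-n^{-b}$.*

Start from a generator given by Theorem 2.1, with likelihood ratio $L$. Fix a rational $\rho\in(0,1)$, and redraw each clause uniformly with probability $1-\rho$, independently. The new formula has density $g=T_\rho L$, where $T_\rho$ is the noise operator of the product measure $\mathbf P_{\rm unif}$. The next lemma, proved in Section A.6, says that $g$ can be estimated efficiently.

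**Lemma 3.2.** *For every $B>0$, a randomized algorithm computes in expected polynomial time a number $\hat g(\phi)$ with $\mathbf E_{\rm unif}|\hat g-g|\le n^{-2B}$.*

**Proof of Theorem 3.1.** Take the initial generator to be $\varepsilon/2$-optimal, and choose $\rho$ with $2(1-\rho)\Delta<\varepsilon/2$. Expectations and norms are under $\mathbf P_{\rm unif}$.

The reverse hypercontractive inequality of [MOS13] states that on any product space, $\|T_\rho f\|_{p'}\ge\|f\|_p$ for $f\ge0$, provided that $p'<p<1$ and $\rho\le(1-p)/(1-p')$. Apply it with $p=-p'=(1-\rho)/(1+\rho)$, and then use Hölder's inequality with $\mathbf EL=1$:
$$\mathbf E[g^{-p}]\le1/\mathbf E[L^p]\le\mathbf E[L^2]^{1-p}\le n^{C_2}.$$
By Markov's inequality there is $a=n^{-C}$ such that $\mathbf P_{\rm unif}(g<2a)\le n^{-b-1}$.

Draw $(\phi,x)$ from the noisy generator, accept it with probability $a/\max(\hat g(\phi),a)$, and repeat until acceptance. We consider one trial, in three cases.

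- On the event $\{g<2a\}$, the accepted mass is at most $2an^{-b-1}$.
- The event $\{|\hat g-g|>n^{-B}\}$ has uniform probability at most $n^{-B}$. The accepted mass on it is at most $\|L\|_2\,n^{-B/2}$.
- Outside these events, the accepted density is $ag/\hat g=a\,(1+O(n^{-B}/a))$.

For $B$ large enough, the accepted measure thus differs from $a\mathbf P_{\rm unif}$ by a signed measure of total variation $O(an^{-b-1})$. This remains true if we also reject the exponentially rare trials in which more than $2(1-\rho)m$ clauses are redrawn.

The generator is then $\varepsilon$-optimal and uses $O(1/a)$ trials on average. Its formula is within $O(n^{-b-1})$ of uniform in total variation. ∎

### 3.2. Hardness hypotheses on random instances

As explained in [Ber15], a hypothesis about uniform formulas, such as that of Feige [Fei02], need not say anything about a planted distribution. More generally, hardness on average is not known to give one-way functions, because hard instances might be impossible to generate together with their solutions. This is the world Pessiland of [Imp95]. Our generators exclude this situation for the search problems below. The reduction follows that of Juels and Peinado for cliques [JP00].

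**Theorem 3.3.** *One-way functions exist if either of the following holds for some $k$ and some rational $\Delta$.*

1. *There are $\varepsilon,b>0$ such that, for all large $n$, every randomized polynomial-time algorithm given $\phi\sim\mathbf P_{\rm unif}$ fails with probability at least $n^{-b}$ to find $x$ with $V(\phi,x)\le(e_k(\Delta)+\varepsilon)n$.*
2. *We have $k\ge3$ and $\Delta\le\Delta_k$, and there is $c>0$ such that, for all large $n$, every such algorithm finds a satisfying assignment with probability at most $e^{-cn}$.*

*In both cases, how large $n$ must be may depend on the algorithm.*

**Proof.** Implement the generator with fair coins and a polynomial time limit, so that it is interrupted with probability at most $2^{-n}$. This is possible because all its loops repeat independent trials that succeed with inverse polynomial probability. Let $f$ map the coins to $\phi$, or to a special symbol in case of interruption. Any preimage of a formula yields an assignment with the guarantee of the generator.

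In the first case, use Theorem 3.1 with exponent $b+1$. Suppose that an algorithm inverts $f$ with probability at least $1-n^{-b}/2$ for infinitely many $n$. Applied to a uniform formula, it fails with probability less than $n^{-b}$ for infinitely many $n$, a contradiction. So $f$ is weakly one-way, and one-way functions exist by [Yao82].

In the second case, use Theorem 2.3 with $\varepsilon=c/2$. By (1), an efficient algorithm inverts $f$ with probability at most $e^{-cn/4}+2^{-n}$. ∎

For large $k$, the first hypothesis is supported by lower bounds against low-degree algorithms, which apply from densities of order $2^k\log k/k$, far below $\Delta_k$ [BH21].

## 4. Alternative constraints and exact solutions

The proof of Lemma 2.2 uses the form of the clauses only through the interpolation bound (6). Theorems 2.1 and 3.1 therefore also hold for random $k$-XOR formulas with $k$ even, for which this bound is proved in [FL03, PT04]. Together with concentration, the proof also recovers the tightness of the bound at zero temperature, a known result [Pan26a, Pan26b].

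We have not obtained a fully satisfying assignment and vanishing total variation distance at the same time. Theorem 3.1 allows $\varepsilon n$ violated clauses, and Theorem 2.3 only bounds the exponent of detection. Whether both can be achieved at every $\Delta<\Delta_k$ remains open. Our scheme comes from a compactness argument, and we make no attempt to bound the exponent of the running time in Theorem 3.1, which depends on $k,\Delta,\varepsilon$ and $b$.

## Appendix A. Proofs of technical results

### A.1. Hierarchical tilts

Let $P$ be the law of finitely many coordinates with values in compact metric spaces. Let $X\in[-B,0]$ be a function of them, called the *reward*. A *schedule* gives each coordinate an exponent in $[0,1]$.

Reveal the coordinates in blocks with constant exponents $\zeta_1\le\dots\le\zeta_N$. This generates a filtration $(\mathcal F_t)$ with $\mathcal F_0$ trivial. Set
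$$X_N=X,\qquad X_{t-1}=\zeta_t^{-1}\log\mathbf E_P\big[e^{\zeta_tX_t}\mid\mathcal F_{t-1}\big],$$
where the right side means $\mathbf E_P[X_t\mid\mathcal F_{t-1}]$ if $\zeta_t=0$. We call $X_0$ the *value*. The *tilted law* $Q$ is defined by
$$\log\frac{dQ}{dP}=\sum_t\zeta_t(X_t-X_{t-1})=\sum_t(\zeta_t-\zeta_{t-1})(X-X_{t-1})\in[-B,B],\tag{4}$$
with $\zeta_0=0$. Neither $X_0$ nor $Q$ depends on how coordinates with equal exponents are grouped.

Let $\mathrm{KL}_t(R\|P)$ be the $t$-th term in the chain rule for $\mathrm{KL}(R\|P)$. If $R$ has a bounded density, then
$$\mathrm{KL}_t(R\|P)-\mathrm{KL}_t(R\|Q)=\zeta_t\,\mathbf E_R[X_t-X_{t-1}].$$
For positive exponents, define $\mathrm{cost}(R)=\sum_t\zeta_t^{-1}\mathrm{KL}_t(R\|P)$. Summing over $t$ gives a discrete form of the variational representation used in [AC15]:
$$\mathbf E_RX-\mathrm{cost}(R)=X_0-\sum_t\zeta_t^{-1}\mathrm{KL}_t(R\|Q)\le X_0-\mathrm{KL}(R\|Q).\tag{5}$$
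The identity $X_0=\mathbf E_QX-\mathrm{cost}(Q)$ also holds when some exponents vanish, if those blocks are omitted from the cost. For such blocks $\mathrm{KL}_t(Q\|P)=0$.

**Lemma A.1.** *Raising all exponents below $\gamma$ to $\gamma$ changes the value by at most $\gamma B^2$. If two schedules differ by at most $\delta\le1$ at each coordinate, their values differ by at most $\sqrt\delta\,(B+2B^2)$. For fixed $B$, the total variation distance between their tilted laws tends to $0$ with $\delta$, uniformly in all other data.*

**Proof.** Let $t$ be the last block with $\zeta_t\le\gamma$. Raising the exponents does not change $X_t$. Both the old and the new value lie between $\mathbf EX_t$ and $\gamma^{-1}\log\mathbf Ee^{\gamma X_t}$. These differ by at most $\gamma B^2$, by Hoeffding's lemma. Summation by parts, as in (4), shows that the log-density changes by at most $2\gamma B$.

Apply this to both schedules with $\gamma=\sqrt\delta$. The resulting schedules are within a factor $1+\gamma$ of each other. If $\mathcal G_u$ is generated by the coordinates with exponent at most $u$, then
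$$\mathrm{cost}(R)=\int_0^\infty\mathrm{KL}\big(R|_{\mathcal G_u}\,\big\|\,P|_{\mathcal G_u}\big)\,\frac{du}{u^2}.$$
Denote the second schedule by primes. Since $\mathcal G'_u\subset\mathcal G_{(1+\gamma)u}$, we have $\mathrm{cost}'\le(1+\gamma)\,\mathrm{cost}$. Also $\mathrm{cost}(Q)=\mathbf E_QX-X_0\le B$. Applying (5) to the second schedule with $R=Q$ gives
$$X_0-\gamma B\le X_0'-\mathrm{KL}(Q\|Q').$$
Together with the symmetric inequality, this shows $|X_0-X_0'|\le\gamma B$ and $\mathrm{KL}(Q\|Q')\le2\gamma B$. Pinsker's inequality concludes the proof. ∎

### A.2. Cavity equations with clock offsets

Fix $\beta>0$, $W\ge1$ and $T\ge2$. Let $\mathcal M_T=\{0,1\}$, and let $\mathcal M_{t-1}$ be the space of probability measures on $\mathcal M_t$, with the weak topology. These spaces are compact and metrizable.

Given $\mu\in\mathcal M_0$, a *message* is the Markov chain of *steps* $\omega_1,\dots,\omega_T$ in which $\omega_1$ has law $\mu$ and $\omega_{t+1}$ has conditional law $\omega_t$. Its last step is a bit. For $k$ messages and a header $h$, let $U_h$ be the indicator that their bits violate the clause with the signs of $h$.

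A *star* $\mathbf d$ is a list of $d$ pairs $(j_b,h_b)$ of a position and a header, which we again call ports. Its coordinates are a uniform bit $x$ and, at each port $b$, one *incoming* message for each position other than $j_b$. These are all independent under $P$. The reward of the star is $-\beta\sum_bU_{h_b}$, with $x$ in position $j_b$. A *Poisson star* has $\mathrm{Poi}(k\Delta)$ independent uniform ports.

*The interpolation bound.* The *standard schedule* gives exponent $t/T$ to step $t$ of every message, and exponent $1$ to $x$. For this schedule, let $c_h$ and $p_h$ be the value and the tilted law of $k$ independent messages with reward $-\beta U_h$. They do not depend on the offsets. Let $v$ be the mean value of a Poisson star. For every $\mu$,
$$-\beta e_k(\Delta)\le\lim_n\tfrac1n\mathbf E_{\rm unif}\log\sum_xe^{-\beta V(\phi,x)}\le\log2+v-(k-1)\Delta\,\mathbf E_hc_h .\tag{6}$$
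The first inequality is immediate. The second is the bound of [FL03, PT04], with [Tal11, Section 6.5] for odd $k$. It is the upper bound in [Pan26b, Theorem 2.1], for the parameters $1/T,\dots,(T-1)/T$ and the field given by the conditional mean of the spin given $\omega_{T-1}$. The model there has a Poisson number of clauses and allows repeated variables, which affects only $o(n)$ clauses.

*Rounds.* We now introduce the offsets. For real $t$, put
$$\zeta(t)=\min\Big\{1,\max\Big\{0,\frac{t-1}{T-1}\Big\}\Big\}.$$
At a port $(j,h)$, assign step $t$ of message $i$ to *round* $t+\lceil s_i-s_j\rceil$. The bit $x$ of a star belongs to round $T$. Round $t$ has exponent $\zeta(t)$. This schedule is within $O(W/T)$ of the standard one.

For this schedule, let $Q_{\mathbf d}$ be the tilted law of the star $\mathbf d$. Let $Q_{j,h}$ be the tilted law of $k$ independent messages at the port $(j,h)$, with reward $-\beta U_h$.

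At a port, $\mathrm{out}_t$ denotes the step of message $j$ in round $t$, and $\mathrm{in}_t$ the steps of the other messages in that round. Either may be empty. We write $\mathrm{past}_t$ for all steps of the port in earlier rounds. When steps are ordered by their times $t+s_i$, the block $\mathrm{in}_t$ comes immediately after $\mathrm{past}_t$ and before $\mathrm{out}_t$.

*The fixed point.* Let $\mathcal F_t$ be generated by the coordinates of a star in rounds at most $t$. The *message of the star* is defined backwards by
$$\omega_T=x,\qquad\omega_t=Q_{\mathbf d}(\omega_{t+1}\in\cdot\mid\mathcal F_t),\quad1\le t<T .$$
Let $\Gamma(\mu)\in\mathcal M_0$ be the law of $\omega_1$ under $Q_{\mathbf d}$, averaged over a Poisson star.

The map $\Gamma$ is continuous. Indeed, let the state after round $t$ consist of the last revealed step of each incoming message, or $\mu$ if there is none, together with $x$ if $t\ge T$. Under $P$, the state is a Markov chain with weakly continuous transition kernels. By backward induction, $X_t$ is a continuous function of the state, so the tilted kernels are also weakly continuous. A second backward induction shows that $\omega_t$ is a continuous function of the state. For each star, the law of $\omega_1$ is thus continuous in $\mu$, and dominated convergence handles the average over stars.

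By the Schauder–Tychonoff theorem, $\Gamma$ has a fixed point. From now on, $\mu$ is any fixed point.

The *outgoing message* at port $b$ of a star is the message of the star obtained by deleting $b$, evaluated on the same coordinates. Each port now carries $k$ messages, with the outgoing one in position $j_b$.

**Lemma A.2.** *Add a port $b=(j,h)$ to a Poisson star, and draw the coordinates from the tilted law of the enlarged star.*

1. *The $k$ messages at $b$ have law $Q_{j,h}$.*
2. *Given the star and all its other coordinates in rounds at most $t$, the block $\mathrm{in}_t$ at $b$ has law $Q_{j,h}(\cdot\mid\mathrm{past}_t,\mathrm{out}_t)$.*

**Proof.** Let $X'_t$ be the recursion for the reward of the other ports, and let $Q'$ be the corresponding tilted law. Let $Y_t$ be the recursion for the reward $-\beta U_h$ of $b$, with base law $Q'$. Then $X'_t+Y_t$ satisfies the recursion for the total reward under $P$. Since $\zeta(t)=0$ for $t\le1$, the tilted law of the enlarged star has density
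$$\exp\sum_{t\ge2}\zeta(t)(Y_t-Y_{t-1})\tag{7}$$
with respect to $Q'$.

Under $Q'$, for $t\ge2$ and given $\mathcal F_{t-1}$, the steps of round $t$ at $b$ are independent, with laws given by the previous states of their messages. For the outgoing message, this is its definition. So for $t\ge1$, $Y_t$ is the same function of the $k$ current states as in the definition of $Q_{j,h}$.

Because $\Gamma(\mu)=\mu$, the messages at $b$ are $k$ independent messages under $Q'$, once we average over the Poisson star. Multiplying by (7) proves the first claim.

For the second claim, $\mathrm{out}_t$ is determined by the coordinates on which we condition. Both conditional laws have density proportional to $e^{\zeta(t)Y_t}$ with respect to the untilted conditional law of $\mathrm{in}_t$. ∎

By the size-biasing property of the Poisson law, any integrable function $F$ of a port and its messages satisfies
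$$\mathbf E_{\mathbf d}\,\mathbf E_{Q_{\mathbf d}}\sum_bF(b)=\Delta\sum_{j=1}^k\mathbf E_h\mathbf E_{Q_{j,h}}F .\tag{8}$$

In the next two subsections, $o(1)$ refers to $T\to\infty$ with the other parameters fixed. By (4), $dQ_{j,h}/dp_h$ lies in $[e^{-2\beta},e^{2\beta}]$. Lemma A.1 therefore gives
$$\|dQ_{j,h}/dp_h-1\|_{L^2(p_h)}=o(1),\qquad\mathrm{KL}(Q_{j,h}\|p_h)=o(1).\tag{9}$$

### A.3. Every fixed point has few violations

**Lemma A.3.** *Let $u=\mathbf E_h\,p_h(U_h=1)$. Then $\Delta u\le e_k(\Delta)+(\log2)/\beta+o(1)$.*

**Proof.** Fix $\gamma\in(0,1)$ and set $\lambda(t)=1/\max(\zeta(t),\gamma)$.

Order the $kT$ steps of a clause by their times $t+s_i$, and consider the density process of $p_h$ with respect to independent messages. Let $\ell_{i,t}$ be the increment of its logarithm at step $t$ of message $i$. Then
$$\mathbf E_{p_h}\ell_{i,t}\ge0,\qquad\sum_{i,t}\mathbf E_{p_h}\ell_{i,t}\le\beta .$$
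Put
$$\Lambda_j=\sum_{i\ne j}\sum_{t=1}^T\lambda\big(t+\lceil s_i-s_j\rceil\big)\,\ell_{i,t}.$$

Under $p_h$, the log-density is a submartingale bounded by $\beta$ in absolute value. Its compensator $A$ has conditional expected future increase at most $2\beta$, so $\mathbf EA_\infty^2\le4\beta\,\mathbf EA_\infty\le4\beta^2$. Its martingale part thus has $L^2$ norm at most $3\beta$. The weights in $\Lambda_j$ are deterministic and lie in $[0,1/\gamma]$. Hence $\|\Lambda_j\|_{L^2(p_h)}\le5\beta/\gamma$, and (9) yields
$$\mathbf E_{Q_{j,h}}[\beta U_h+\Lambda_j]=\mathbf E_{p_h}[\beta U_h+\Lambda_j]+o(1).\tag{10}$$

Now consider round $t$ of a star. The conditional law of its incoming steps has nonnegative relative entropy with respect to $\bigotimes_bp_{h_b}(\cdot\mid\mathrm{past}^b_t)$. Discarding $x$ if $t=T$, we obtain
$$\mathrm{KL}_t(Q_{\mathbf d}\|P)\ge\sum_b\mathbf E_{Q_{\mathbf d}}\log\frac{dp_{h_b}(\mathrm{in}^b_t\mid\mathrm{past}^b_t)}{dP(\mathrm{in}^b_t\mid\mathrm{past}^b_t)} .$$
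Multiplying by $\lambda(t)$ and summing over rounds gives $\mathrm{cost}(Q_{\mathbf d})\ge\sum_b\mathbf E_{Q_{\mathbf d}}\Lambda_{j_b}$.

By Lemma A.1 with $B=\beta d$, the mean value of a Poisson star for the schedule by rounds is $v+o(1)$. Using (8) and (10),
$$v\le-k\Delta\beta u-\Delta\,\mathbf E_h\sum_j\mathbf E_{p_h}\Lambda_j+o(1).\tag{11}$$

Each $\ell_{i,t}$ appears in $k-1$ of the sums $\Lambda_j$, always with weight $\lambda(t+s_i)+o(1)$. Therefore
$$\sum_j\mathbf E_{p_h}\Lambda_j=(k-1)\sum_{i,t}\lambda(t+s_i)\,\mathbf E_{p_h}\ell_{i,t}+o(1).$$
The last sum is the cost of $p_h$ for the schedule $\max(\zeta(t+s_i),\gamma)$. By Lemma A.1, the value for this schedule is at most $c_h+\gamma\beta^2+o(1)$. By (5), the cost is then at least
$$-\beta\,p_h(U_h=1)-c_h-\gamma\beta^2-o(1).$$
Substituting in (11) gives
$$v-(k-1)\Delta\,\mathbf E_hc_h\le-\Delta\beta u+k\Delta\gamma\beta^2+o(1).$$
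Combine this with (6), and let $\gamma\to0$ after $T\to\infty$. ∎

### A.4. Random offsets give causality

Define a second law $\tilde Q_{\mathbf d}$ on the coordinates of a star, round by round. In round $t$, draw the blocks $\mathrm{in}^b_t$ independently from the laws $p_{h_b}(\cdot\mid\mathrm{past}^b_t)$. In round $T$, draw $x$ afterwards, from its conditional law under $Q_{\mathbf d}$ given the incoming steps so far. The outgoing messages are the same functions of the coordinates as before.

**Lemma A.4.** *For a Poisson star, $\mathbf E_{\mathbf d}\,\mathrm{KL}(Q_{\mathbf d}\|\tilde Q_{\mathbf d})\le C/W+o(1)$, where $C$ depends only on $k,\Delta,\beta$.*

**Proof.** Apply the chain rule over rounds. Within a round, use the tensorization inequality
$$\mathrm{KL}\Big(R\,\Big\|\bigotimes_bP_b\Big)\le\sum_b\mathbf E_R\,\mathrm{KL}\big(R(\cdot\mid\text{other blocks})\,\big\|\,P_b\big).$$
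In round $T$ we also condition on $x$, which only increases the bound, by convexity. By Lemma A.2 and (8), the quantity to be bounded is at most
$$\Delta\sum_j\mathbf E_h\sum_t\mathbf E_{Q_{j,h}}\mathrm{KL}\big(Q_{j,h}(\mathrm{in}_t\mid\mathrm{past}_t,\mathrm{out}_t)\,\big\|\,p_h(\mathrm{in}_t\mid\mathrm{past}_t)\big).$$

Insert the intermediate law $p_h(\mathrm{in}_t\mid\mathrm{past}_t,\mathrm{out}_t)$. The three conditional laws have mutual densities bounded by $e^{4\beta}$. Their relative entropies are thus comparable to squared Hellinger distances, and obey the triangle inequality up to a constant depending on $\beta$. Using the chain rule and $dQ_{j,h}/dp_h\le e^{2\beta}$, the sum over $t$ is at most
$$C_\beta\Big(\mathrm{KL}(Q_{j,h}\|p_h)+\sum_tI_{p_h}(\mathrm{in}_t;\mathrm{out}_t\mid\mathrm{past}_t)\Big).$$
The first term is $o(1)$ by (9).

For the second term, fix the signs and all offsets except $s_j=a_j+j/k$. Recall that $p_h$ does not depend on $a_j$. Let $A_t$ be step $t$ of message $j$. Let $B_{t'}$ collect step $t'-\lceil s_i-j/k\rceil$ of each message $i\ne j$. Then $\mathrm{out}_t=A_t$ and $\mathrm{in}_t=B_{t+a_j}$. Two applications of the chain rule give
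$$\sum_{t,t'}I_{p_h}(A_t;B_{t'}\mid A_{<t},B_{<t'})=I_{p_h}(A;B)\le\mathrm{KL}(p_h\|P)\le\beta,$$
where $P$ is the law of independent messages.

Our sum is the diagonal $t'=t+a_j$ of this nonnegative array. The $W$ values of $a_j$ give disjoint diagonals, so its average is at most $\beta/W$. ∎

### A.5. Proof of Lemma 2.2

Fix $\delta>0$, small compared to $\eta$. Choose $\beta$, then $W$, then $T$ large. By Lemma A.3 we may assume $\Delta u\le e_k(\Delta)+\delta$.

Consider a star with $1+\mathrm{Poi}(k\Delta)$ uniform ports, drawn from $\tilde Q_{\mathbf d}$, and choose one of its ports uniformly. We may also assume that this port, with its messages, is within $\delta$ in total variation of a uniform pair $(j,h)$ with messages drawn from $p_h$. This follows from Lemmas A.2 and A.4, from (9) and from Pinsker's inequality. The size-biasing of the degree is handled by Cauchy–Schwarz.

*Uniform symbols.* The law $p_h$ can be generated in order of time, each step being a measurable function of the earlier steps and of a fresh uniform *seed* in $[0,1]$. Under $\tilde Q_{\mathbf d}$, attach a seed to every step at every port. The seed is drawn, with fresh randomness, from its conditional law in this representation given that step and the earlier steps of the port.

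Under $\tilde Q_{\mathbf d}$, an incoming step has the conditional law prescribed by $p_h$, given everything earlier in the star. Its seed is therefore uniform given everything earlier. Moreover, the position, header and seeds of the chosen port are jointly within $\delta$ of uniform.

Round each seed $y$ to the symbol $\lceil qy\rceil$. The resulting laws on tuples of ports are causal. Let $\xi$ be the most likely value of the bit of message $j$ given the rounded port, when the seeds are uniform. By martingale convergence, $\xi$ differs from that bit with probability at most $\delta$ if $q$ is a large power of $2$.

It follows that $\mathrm{viol}\le u+k\delta$. Under $\tilde Q_{\mathbf d}$ all outgoing messages end with $x$, so the chosen port announces a value other than $x$ with probability at most $2\delta$. No more ports disagree with the majority than with $x$, so $\mathrm{dis}\le2\delta$.

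Now truncate the degree distribution. Approximate it, and the conditional probabilities of the outgoing symbols, by rational numbers. We get a scheme that satisfies the condition on $\theta$ and has $\mathrm{dis}\le3\delta$. The law $\nu$ of its random port is within $2\delta$ of uniform.

*Exact balance.* A *prefix* $z$ is a position, a header and an initial segment of the word, in order of time. Let $\mathsf u(z)$ be its probability for a uniform port, and let $R(z)=\nu(z)/\mathsf u(z)$. By causality, $R=1$ on empty words, and an incoming symbol leaves $R$ unchanged.

Fix a rational $\alpha\in[\sqrt\delta,2\sqrt\delta]$. Call $z$ *live* if $(1-\alpha)R\le1$ on $z$ and on all its initial segments. Set
$$f(z)=(1-\alpha)R(z)\,\mathbf 1\{z\text{ is live}\}\in[0,1].$$

We define new causal laws by simulating the old ones internally. Each port starts *faithful* with probability $1-\alpha$, independently, and *detached* otherwise. The rules are as follows.

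- Incoming symbols are fresh and uniform. A faithful port passes them to the simulation. A detached port passes independent uniform symbols instead.
- Suppose that the simulation produces an outgoing symbol $y$ at a faithful port with prefix $z$. If $zy$ is live, the port writes $y$. Otherwise it becomes detached.
- A detached port with prefix $z$, including one that has just become detached, writes $y$ with probability proportional to $1-f(zy)$.

The simulation always receives fresh uniform symbols. It therefore has the old law, independently of the initial coins. So the random port has prefix $z$ and is still faithful with probability $f(z)\mathsf u(z)$.

We show by induction that it has prefix $z$ with total probability $\mathsf u(z)$. The step for an incoming symbol is immediate. At an outgoing symbol, the mass that writes as a detached port is
$$\mathsf u(z)-\sum_yf(zy)\,\mathsf u(zy)=\sum_y\big(1-f(zy)\big)\,\mathsf u(zy).$$
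The third rule sends $(1-f(zy))\mathsf u(zy)$ of it to $zy$, which completes the induction. If this mass is zero, the rule is never used. The new scheme is thus balanced, and its probabilities are rational.

Finally, let $E$ be the event that some prefix is not live. Stopping at the first such prefix gives $\mathsf u(E)\le(1-\alpha)\nu(E)$. Hence
$$\alpha\,\nu(E)\le\nu(E)-\mathsf u(E)\le2\delta .$$
The random port therefore ends up detached with probability at most $\alpha+2\delta/\alpha\le4\sqrt\delta$. This increases $\mathrm{dis}$ by at most $4\sqrt\delta$ and does not affect $\mathrm{viol}$. Taking $\delta$ small enough proves the lemma. ∎

### A.6. Proof of Lemma 3.2

Expectations and norms are under $\mathbf P_{\rm unif}$ unless stated otherwise.

*A low-degree kernel.* Every function $f$ of the formula has the orthogonal decomposition $f=\sum_Sf^{=S}$ over sets $S$ of clause indices, where
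$$f^{=S}=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\,\mathbf E[f\mid\phi_{S'}].$$
The operator $T_\rho$ multiplies $f^{=S}$ by $\rho^{|S|}$. Let $\mathcal A$ be the operator that averages over permutations of variables and clauses, applies $T_\rho$, and keeps the terms with $|S|\le D$. It has norm at most $1$, and $\|\mathcal AL-g\|_2\le\rho^D\|L\|_2$. This is smaller than any prescribed inverse power of $n$ for some $D=O(\log n)$.

The *shape* of a sub-formula is its class under renaming variables and reordering clauses. Let $N_F(\phi)$ count the sub-formulas of shape $F$, and let $|F|$ be the number of clauses of $F$. For symmetric $f$, we have $\mathbf E[f\mid\phi_S]=\mathbf E[fN_F]/\mathbf EN_F$ when $\phi_S$ has shape $F$. So $\mathcal A$ has the kernel
$$K(\phi,\phi')=\sum_{|F|\le D}\kappa_{|F|}\frac{N_F(\phi)N_F(\phi')}{\mathbf EN_F},\qquad\kappa_j=\sum_{i=j}^D\binom{m-j}{i-j}(-1)^{i-j}\rho^i .$$

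*Good formulas.* A connected shape with $s$ clauses and $(k-1)s+1-e$ variables has an incidence graph made of a spanning tree and $e$ extra edges. We call $e$ its *excess*. Encoding the tree and the extra edges shows that there are at most $C^s(2ks)^e$ such shapes. The expected number of sub-formulas with one of these shapes is then at most $(C')^s\,n\,(2ks/n)^e$.

Call $\phi$ *good* if it has at most $n^{e_0}$ connected sub-formulas with at most $D$ clauses, and all of these have excess at most $e_0$. For a large enough constant $e_0$, the probability of not being good is smaller than any prescribed inverse power of $n$. Goodness is tested in polynomial time by growing connected sub-formulas one clause at a time, and stopping if there are too many.

A shape is a multiset of connected shapes. Hence at most $J=2^{O(D)}\le n^{C}$ shapes with at most $D$ clauses have all their components of excess at most $e_0$. Only these shapes occur in good formulas.

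Let $\bar K$ equal $K$ on pairs of good formulas, and $0$ elsewhere. It is the kernel of an operator with rank at most $J$ and norm at most $1$. So $\mathbf E\bar K^2\le J$ for two independent uniform formulas.

*Evaluating the kernel.* We compute the numbers $N_F(\phi)$ of a good formula by passing to connected counts through a logarithm, as in [PR17]. Introduce an indeterminate $z_F$ of degree $|F|$ for each connected shape of excess at most $e_0$. Work modulo terms of degree greater than $D$, in a ring of dimension at most $J$. Let
$$\Phi_S=\sum_{S'\subset S,\ |S'|\le D}\ \prod_{\text{components }F\text{ of }\phi_{S'}}z_F .$$
The numbers $N_F(\phi)$ are the coefficients of $\Phi_{\{1,\dots,m\}}$. By Möbius inversion,
$$\log\Phi_{\{1,\dots,m\}}=\sum_S\ \sum_{S'\subset S}(-1)^{|S\setminus S'|}\log\Phi_{S'} .$$
The inner sum vanishes if $\phi_S$ is disconnected, because $\log\Phi$ is additive over components. It also vanishes if $|S|>D$, because it retains only the terms of the logarithmic series that involve every clause of $S$. Polynomially many sets $S$ remain, each with at most $2^D$ subsets. We can therefore compute the logarithm, and exponentiate it, in polynomial time.

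Connected shapes of bounded excess are compared, and their automorphisms counted, by trying all ways of cutting them into marked trees. For a shape with $s$ clauses and $v$ variables,
$$\mathbf EN_F=\frac{(m)_s\,(n)_v}{|\mathrm{Aut}\,F|\,\big(2^k(n)_k\big)^s},$$
where $(\cdot)_s$ is the falling factorial. Thus $\bar K$ is computable in polynomial time.

*The estimator.* Draw $\phi_1,\dots,\phi_N$ independently from the generator of Theorem 2.1, and set
$$\hat g(\phi)=\frac1N\sum_{i=1}^N\bar K(\phi,\phi_i).$$
Its conditional mean is $\mathbf 1_{\rm good}\,\mathcal A(L\mathbf 1_{\rm good})$. The $L^1$ distance from this function to $g$ is at most
$$\|\mathcal AL-g\|_2+\|L\|_4\,\mathbf P(\text{not good})^{1/4}+\|L\|_2\,\mathbf P(\text{not good})^{1/2}.$$
This is at most $n^{-2B}/2$ for suitable $D$ and $e_0$.

For $\phi$ uniform and $\phi_1$ planted, Hölder's inequality gives $\mathbf E|\bar K(\phi,\phi_1)|^{3/2}\le J^{3/4}\|L\|_4$. Independent centered variables satisfy $\mathbf E|\sum_iY_i|^{3/2}\le2\sum_i\mathbf E|Y_i|^{3/2}$ [vBE65]. We apply this conditionally on $\phi$. The mean sampling error is then at most $n^{C}N^{-1/3}$, and a polynomial value of $N$ makes it smaller than $n^{-2B}/2$. ∎
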